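# Boundary operators for the GJMS operators from a single commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Case and Luo constructed six conformally covariant boundary operators that make the Dirichlet form of the sixth-order GJMS operator symmetric. We give a short proof of their theorem that uses no formula for the GJMS operator $L$ beyond its principal part. If $L$ has order $2k$ and $\rho$ is a suitable defining function, the commutator $\rho^{2k}[L,\log\rho]$ acts on boundary jets with distinct constant eigenvalues. Its eigenprojections give the boundary operators. The proof works on every compact Riemannian manifold with boundary of dimension at least $2k$.

## 1. Introduction

Let $(X^{n+1},g)$ be a compact Riemannian manifold with boundary $M$. Let $h$ be the induced metric and $\eta$ the outward unit normal. Let $\Delta$ and $\bar\Delta$ be the Laplacians ($\operatorname{div}\operatorname{grad}$) of $g$ and $h$. Integrals over $X$ and $M$ use the volume elements of $g$ and $h$.

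Fix $k\ge1$ with $2k\le n+1$, and put
$$m=2k-1,\qquad c=\frac{n-m}{2}.$$
Let $L$ be the GJMS operator of order $2k$. The main proof uses only these standard properties [GJMS, GZ]:

* $L$ is a natural differential operator with principal part $(-\Delta)^k$;
* $L$ is formally self-adjoint in the interior;
* if $\hat g=e^{2\sigma}g$, then $\hat L=e^{-(c+2k)\sigma}Le^{c\sigma}$.

The main theorem of Case and Luo is the following.

**Theorem A** ([CL, Theorem 1.1]). *Let $k=3$ and $n\ge5$, and let $(X,g)$ be a compactification of a Poincaré–Einstein manifold. There are explicit operators $B_j\colon C^\infty(X)\to C^\infty(M)$, $0\le j\le5$, given modulo terms of order less than $j$ by*
$$
\begin{aligned}
B_0u&=u, & B_3u&=\eta\Delta u-4\bar\Delta\eta u,\\
B_1u&=\eta u, & B_4u&=-\Delta^2u-4\bar\Delta\Delta u+8\bar\Delta^2u,\\
B_2u&=\Delta u-\tfrac43\bar\Delta u,\qquad & B_5u&=\eta\Delta^2u+\tfrac43\bar\Delta\eta\Delta u+\tfrac83\bar\Delta^2\eta u,
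\end{aligned}\tag{1}
$$
*such that*
$$\hat B_ju=e^{-(c+j)\sigma}B_j(e^{c\sigma}u)\qquad\text{for }\hat g=e^{2\sigma}g,\tag{2}$$
*and such that the following bilinear form is symmetric:*
$$\mathcal Q(u,v)=\int_X u\,Lv+\sum_{j=0}^{k-1}\int_M B_j(u)\,B_{m-j}(v).\tag{3}$$

The first term of $B_4$ is misprinted in the arXiv statement; (1) follows [CL, Proposition 3.2]. Case and Luo also prove the theorem for *coronal* boundaries. These are the umbilic boundaries along which certain components of the Weyl and Cotton tensors vanish.

### Previous work

The case $k=1$ is due to Cherrier and Escobar [Ch, E]. For $k=2$, see Chang–Qing [CQ] and Case [C1]. For $k=3$, Case and Luo write out the operators in terms of curvature, compute their conformal variations term by term, and integrate by parts in a specially normalized metric.

Branson and Gover [BG] used tractor calculus to construct self-adjoint conformal boundary problems of higher order, omitting the critical dimension $n+1=2k$. Gover and Peterson [GP] included the critical dimension, on arbitrary boundaries. As noted in [CL], the symmetry of (3) was not known for their operators.

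Case [C2] treated all orders on the Euclidean half-space, and stated the expectation that such operators exist on every Riemannian manifold with boundary. Flynn, Lu and Yang [FLY] treated Poincaré–Einstein manifolds $(X,g_+)$ satisfying a spectral assumption. They allow all subcritical orders, including fractional ones, which we do not consider. They use products of shifted Laplacians of $g_+$, the factorization of $L$ at an Einstein metric, and scattering theory.

### The result

A *defining function* is a function $\rho\in C^\infty(X)$ that is positive in the interior and vanishes simply on $M$. We write $O(\rho^j)$ for an element of $\rho^jC^\infty(X)$. Call $\rho$ *adapted* if
$$\operatorname{Scal}(\rho^{-2}g)=-n(n+1)+O(\rho^{2k}).$$
In Theorem A we are given $g=\rho^2g_+$ with $\operatorname{Ric}(g_+)=-ng_+$, and this $\rho$ is adapted. Step 1 below constructs an adapted function for any $g$.

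**Theorem 1.** *Let $(X^{n+1},g)$ be any compact Riemannian manifold with boundary, let $2k\le n+1$, and let $\rho$ be adapted. For $0\le j\le m$ set*
$$Au=\rho^{2k}\bigl(L(u\log\rho)-(\log\rho)\,Lu\bigr),\qquad a_j=(-1)^{k+j+1}\,j!\,(m-j)!,$$
$$B_ju=(-1)^{\min(j,k)}\,j!\;\Biggl(\rho^{-j}\prod_{\substack{0\le i\le m\\ i\ne j}}\frac{A-a_i}{a_j-a_i}\,u\Biggr)\Bigg|_M.\tag{4}$$
*Then $B_j$ is a natural differential operator of order and normal order $j$, independent of the choice of $\rho$. The covariance law (2) holds, and the form (3) is symmetric. For $k=3$ the leading terms are (1).*

Theorem 1 contains Theorem A and its coronal extension for all $n\ge5$. What is new is formula (4), its proof, and the symmetry of (3) in all orders $2k\le n+1$ with no geometric or spectral hypothesis. Section 2 is the complete proof. It uses no tractor calculus, scattering theory, Einstein factorization or Gauss–Codazzi identities.

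Section 3 is not needed for Theorem 1. It shows that in the setting of Theorem A our operators are exactly those of [CL], including all lower-order terms. It also recovers Theorems 1.2 and 1.3 of [CL] and constructs boundary curvatures in the critical dimension.

Several ingredients have precedents. Step 1 is the known formal solution of the singular Yamabe problem [ACF, GW]. The residue in Step 4 is the one underlying Juhl's residue families [JØ], and residue forms of Green's formula are familiar for cone operators [W]. The use of $\log\rho$ recalls the construction of $Q$-curvature in [FG1]. The product in (4) resembles the products of Laplacians in [FLY]. The difference is that the Laplacian of $\rho^{-2}g$ has equal indicial values at orders $j$ and $m-j$, whereas $A$ has opposite ones and so separates them.

## 2. Proof of Theorem 1

### Step 1. The defining function

Let $J=\operatorname{Scal}(g)/(2n)$. The conformal transformation law of scalar curvature gives
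$$S(\rho):=-\frac{\operatorname{Scal}(\rho^{-2}g)}{n(n+1)}=|d\rho|^2-\frac{2}{n+1}\,\rho\,(\Delta\rho+J\rho).$$
In particular, an adapted function has $|d\rho|=1$ on $M$. For any defining function with $|d\rho|=1$ on $M$, any $f\in C^\infty(X)$ and any $j\ge1$,
$$S(\rho+f\rho^{j+1})=S(\rho)+\kappa_jf\rho^j+O(\rho^{j+1}),\qquad \kappa_j=\frac{2(j+1)(n+1-j)}{n+1}.$$
Since $m\le n$, we have $\kappa_j\neq0$ for $1\le j\le m$.

Near $M$, let $\rho_0$ be the distance to $M$ and put
$$\rho_j=\rho_{j-1}\Bigl(1-\frac{S(\rho_{j-1})-1}{\kappa_j}\Bigr).$$
By induction $S(\rho_j)=1+O(\rho_0^{j+1})$. So $\rho_m$, extended positively to the interior, is adapted.

The same variation formula shows, one order at a time, that two adapted functions agree modulo $O(\rho^{2k+1})$. If $\rho$ is adapted for $g$, then $e^\sigma\rho$ is adapted for $\hat g=e^{2\sigma}g$. Hence any adapted functions for $g$ and $\hat g$ satisfy
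$$\hat\rho=e^{\sigma+\tau}\rho,\qquad \tau=O(\rho^{2k}).\tag{5}$$
From now on we use only (5) and the fact that $|d\rho|=1$ on $M$.

### Step 2. Diagonalizing $A$

Use collar coordinates $(\rho,x)$, where $x$ is the nearest point of $M$. Along $M$ we have $g=d\rho^2+h$ and $\partial_\rho=-\eta$. Write
$$L=\sum_{q=0}^{2k}K_q(\rho)\,\partial_\rho^q.$$
Here $K_q(\rho)$ is a smooth family of differential operators on $M$ of order at most $2k-q$, and $K_{2k}(0)=(-1)^k$.

Let $p_q(s)=s(s-1)\cdots(s-q+1)$, so that $\rho^q\partial_\rho^q=p_q(\rho\partial_\rho)$. For $z\in\mathbb C$,
$$\rho^{2k-z}L\rho^{z}=\sum_q\rho^{2k-q}K_q(\rho)\,p_q(\rho\partial_\rho+z).\tag{6}$$
The left side is therefore a polynomial in $z$ whose coefficients are differential operators that are smooth up to $M$. Its constant term is $\rho^{2k}L$, and its derivative at $z=0$ is
$$A=\rho^{2k}[L,\log\rho]=\sum_q\rho^{2k-q}K_q(\rho)\,p_q'(\rho\partial_\rho).\tag{7}$$
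Thus $A$ preserves each space $\rho^jC^\infty(X)$. Since $(-1)^kp_{2k}'(j)=a_j$,
$$A(\rho^jf)=a_j\rho^jf+O(\rho^{j+1})\qquad(0\le j\le m,\ f\in C^\infty(X)).\tag{8}$$

The numbers $a_0,\dots,a_m$ are distinct, because
$$a_{m-j}=-a_j\qquad\text{and}\qquad |a_0|>|a_1|>\dots>|a_{k-1}|>0.$$
By (8), the product $\prod_{j}(A-a_j)$ vanishes on the jet space
$$\mathcal J=C^\infty(X)/\rho^{2k}C^\infty(X).$$
Hence the operators
$$\Pi_j=\prod_{i\ne j}\frac{A-a_i}{a_j-a_i}$$
satisfy $\sum_j\Pi_j=1$ and $A\Pi_j=a_j\Pi_j$ on $\mathcal J$.

Applying the factors with $i<j$ first, (8) gives $\Pi_ju=O(\rho^j)$. So we may define
$$b_j(u)=(\rho^{-j}\Pi_ju)|_M,\qquad\text{and then}\qquad B_j=(-1)^{\min(j,k)}j!\,b_j.$$
These maps depend only on the class of $u$ in $\mathcal J$, and they satisfy
$$b_jA=a_jb_j,\qquad b_j(\rho^jf)=f|_M.\tag{9}$$

### Step 3. Conformal covariance

By (5) and the covariance of $L$,
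$$e^{c\sigma}\hat Ae^{-c\sigma}=e^{2k\tau}\bigl(A+\rho^{2k}[L,\sigma+\tau]\bigr).$$
The right side equals $A$ on $\mathcal J$. Hence $\hat\Pi_j=e^{-c\sigma}\Pi_je^{c\sigma}$ on $\mathcal J$. Dividing by $\hat\rho^{\,j}$ and restricting to $M$ gives (2). Taking $\sigma=0$ shows that $B_j$ does not depend on the choice of $\rho$.

### Step 4. Symmetry

For $F\in C^\infty(X)$, consider $\int_X\rho^{z-2k}F$ for $\operatorname{Re}z>m$. Expand $F\,\mathrm{dvol}_g$ in powers of $\rho$ in the collar and use
$$\int_0^\varepsilon\rho^{z-2k+i}\,d\rho=\frac{\varepsilon^{z-m+i}}{z-m+i}.$$
This shows that the integral extends meromorphically to $\mathbb C$, with at most simple poles. Let $R(F)$ be its residue at $z=0$. The same expansion gives
$$R(\rho^mf)=\int_Mf\qquad(f\in C^\infty(X)).\tag{10}$$
In particular, $R(F)$ depends only on the class of $F$ in $\mathcal J$.

Let $u,v\in C^\infty(X)$. For $\operatorname{Re}z>2k$, integration by parts produces no boundary terms, so $\int_X\rho^zu\,Lv=\int_Xv\,L(\rho^zu)$. By (6) and (7), this says
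$$\int_X\rho^z\,(u\,Lv-v\,Lu)=z\int_X\rho^{z-2k}\,v\,(Au+zF_z),$$
where $F_z$ is a polynomial in $z$ with coefficients in $C^\infty(X)$. The left side is holomorphic for $\operatorname{Re}z>-1$. Continuing to $z=0$ gives Green's formula in the form
$$\int_X(u\,Lv-v\,Lu)=R(v\,Au).\tag{11}$$

The left side of (11) is skew in $u$ and $v$, so $R(v\,Au)+R(u\,Av)=0$. Substituting $\Pi_iu$ and $\Pi_jv$ gives
$$(a_i+a_j)\,R(\Pi_iu\cdot\Pi_jv)=0.$$
Thus $R(\Pi_iu\cdot\Pi_jv)=0$ unless $i+j=m$. When $i+j=m$, it equals $\int_Mb_i(u)b_j(v)$ by (10). Decomposing $u$ and $v$ in (11) now yields
$$\int_X(u\,Lv-v\,Lu)=\sum_{j=0}^{k-1}a_j\int_M\bigl(b_j(u)\,b_{m-j}(v)-b_j(v)\,b_{m-j}(u)\bigr).$$
For $j<k$ we have $B_j(u)B_{m-j}(v)=-a_j\,b_j(u)b_{m-j}(v)$. The last display therefore says exactly that $\mathcal Q(u,v)=\mathcal Q(v,u)$.

### Step 5. Order, naturality and leading terms

Write a jet as $u=\sum_{i\le m}\rho^iu_i$ with $u_i=\frac1{i!}\partial_\rho^iu|_M$. For $f\in C^\infty(M)$, write
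$$A(\rho^if)=a_i\rho^if+\sum_{l>i}\rho^lA_{li}f\quad\text{in }\mathcal J.$$
By (7), $A_{li}$ is a differential operator of order at most $l-i$. Modulo lower order it equals $p_q'(i)K_q(0)$, where $q=2k-(l-i)$. By (9),
$$b_j(u)=\sum_{i\le j}b_{ji}u_i,\qquad b_{jj}=1,\qquad (a_j-a_i)\,b_{ji}=\sum_{i<l\le j}b_{jl}A_{li}.\tag{12}$$
By downward induction on $i$, the operator $b_{ji}$ has order at most $j-i$. Hence $B_j$ has order and normal order $j$.

Take $\rho=\rho_m$ and use boundary normal coordinates. Step 1 and (12) express the coefficients of $B_j$ as universal polynomials in $h^{-1}$ and the derivatives of $g$ along $M$. Since (4) is coordinate-free, $B_j$ is natural.

By (12), the leading part of $B_j$ depends only on the principal symbol of $L$ along $M$. For $k=3$ we may therefore compute it with $L=-(\partial_\rho^2+\bar\Delta)^3$, for which $K_4=-3\bar\Delta$ and $K_2=-3\bar\Delta^2$. We have
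$$(a_0,\dots,a_5)=(120,-24,12,-12,24,-120),$$
and the nonzero entries $A_{li}$ with $l>i$ are
$$A_{20}=-A_{53}=18\bar\Delta,\qquad A_{42}=-A_{31}=6\bar\Delta,\qquad A_{40}=-A_{51}=3\bar\Delta^2.$$
Then (12) gives $b_{ji}=0$ for $j-i$ odd, and
$$b_{20}=-\tfrac16\bar\Delta,\quad b_{31}=-\tfrac12\bar\Delta,\quad b_{42}=\tfrac12\bar\Delta,\quad b_{53}=\tfrac16\bar\Delta,\quad b_{40}=-\tfrac18\bar\Delta^2,\quad b_{51}=\tfrac1{24}\bar\Delta^2.$$
Writing $\partial=\partial_\rho$, the leading parts of $B_0,\dots,B_5$ are thus
$$1,\quad-\partial,\quad\partial^2-\tfrac13\bar\Delta,\quad-\partial^3+3\bar\Delta\partial,\quad-\partial^4-6\bar\Delta\partial^2+3\bar\Delta^2,\quad-\partial^5-\tfrac{10}3\bar\Delta\partial^3-5\bar\Delta^2\partial.$$
These are the expressions (1) with $\eta=-\partial$ and $\Delta=\partial^2+\bar\Delta$. This proves Theorem 1. ∎

**Remark on regularity.** For even $n$, the expansion of a Poincaré–Einstein compactification may contain logarithmic terms, beginning with $\rho^n\log\rho$. In that case $n\ge2k$, so $g$ is of class $C^m$, the coefficients of $L$ are integrable, and $g$ has the same $m$-jet along $M$ as some smooth metric.

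By scaling, each term of $B_j$ contains $j\le m$ derivatives in total. Likewise, the boundary terms obtained by integrating $uLv-vLu$ by parts contain at most $m$ derivatives. So (1), (2) and the symmetry of (3) depend only on the $m$-jet of $g$ along $M$, and they follow from the smooth case.

## 3. Complements

### 3.1. The full formulas on Poincaré–Einstein manifolds

Let $k=3$ and assume the setting of Theorem A. By (2), it suffices to consider a geodesic compactification $g=r^2g_+$, which equals $dr^2+h_r$ near $M$. We take $\rho=r$. If logarithms occur, allow the terms $r^i(\log r)^l$ with $i\ge6$ both in the functions considered and in $O(r^6)$; the arguments are unchanged.

Let $\bar P$ be the Schouten tensor of $h$ and $\bar J$ its trace. Put
$$\mathcal D=r^{-c}\bigl(\Delta_{g_+}+\tfrac{n^2}4\bigr)r^{c},\qquad\mu_j=\bigl(j-\tfrac52\bigr)^2.$$
We use two standard facts. The first is the Fefferman–Graham expansion [FG2]:
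$$h_r=h-r^2\bar P+r^4h_4+r^5h_5+O(r^6),\qquad\operatorname{tr}h_4=\tfrac14|\bar P|^2,\quad\operatorname{tr}h_5=0.$$
The second is the factorization of $L$ at the Einstein metric $g_+$ [FG2, G], which by covariance reads
$$r^6L=(\mu_0-\mathcal D)(\mu_1-\mathcal D)(\mu_2-\mathcal D).\tag{13}$$

In the collar,
$$\mathcal D=\bigl(r\partial_r-\tfrac52\bigr)^2+\bigl(r\partial_r\log\sqrt{\det h_r}\bigr)(r\partial_r+c)+r^2\Delta_{h_r},$$
and $r\partial_r\log\sqrt{\det h_r}=-r^2\bar J-\frac12r^4|\bar P|^2+O(r^6)$. So for $f\in C^\infty(M)$,
$$\mathcal D(r^if)=\mu_ir^if+r^{i+2}Y_if+r^{i+4}Z_if\quad\text{in }\mathcal J,$$
where
$$Y_if=\bar\Delta f-(c+i)\bar Jf,\qquad Z_if=\operatorname{div}_h(\bar P\,df)-\tfrac12\langle d\bar J,df\rangle-\tfrac{c+i}2|\bar P|^2f.$$

Both $\mathcal D$ and $[\mathcal D,\log r]$ act on $\mathcal J$ and preserve parity in $r$. By (13) and the Leibniz rule, $A=[r^6L,\log r]$ preserves parity too. Hence $b_{ji}=0$ for $j-i$ odd.

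By (13) and the Jacobi identity,
$$[\mathcal D,A]=\bigl[r^6L,[\mathcal D,\log r]\bigr].$$
This vanishes on $\mathcal J$, because $r^6L$ does. So $\mathcal D$ commutes with each $\Pi_j$ on $\mathcal J$, and
$$b_j\mathcal D=\mu_jb_j.\tag{14}$$
For $j-i$ even and positive we have $\mu_i\ne\mu_j$. We can therefore run the recursion (12) with $\mathcal D$ and $\mu_j$ in place of $A$ and $a_j$. It gives $B_0=1$, $B_1=-\partial_r$, and
$$
\begin{aligned}
B_2&=\partial_r^2-\tfrac13Y_0, & B_4&=-\partial_r^4-6Y_2\partial_r^2+3Y_2Y_0+6Z_0,\\
B_3&=-\partial_r^3+3Y_1\partial_r,\qquad & B_5&=-\partial_r^5-\tfrac{10}3Y_3\partial_r^3-(5Y_3Y_1+30Z_1)\partial_r.
\end{aligned}\tag{15}
$$
These are the formulas of [CL, Proposition 4.1]. By covariance, the two families agree on every Poincaré–Einstein compactification. We do not claim that their lower-order terms agree on other manifolds.

### 3.2. Fractional GJMS operators and the trace inequality

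Remain in the setting of §3.1. Suppose that $n^2/4-\mu_j$ is not an $L^2$-eigenvalue of $-\Delta_{g_+}$ for $j=0,1,2$.

We recall the definition of the fractional GJMS operators $P_5,P_3,P_1$ from [GZ]. For $j\in\{0,1,2\}$ and $f\in C^\infty(M)$, the equation $\mathcal Dw=\mu_jw$ has a solution
$$W_jf=r^jF+r^{5-j}G,$$
where $F|_M=f$ and $F$ has no odd Taylor terms of degree at most $5-2j$. One sets $P_{5-2j}f=d_jG|_M$, where $d_j=2^{2\gamma}\Gamma(\gamma)/\Gamma(-\gamma)$ with $\gamma=\frac52-j$. Thus $(d_0,d_1,d_2)=(-45,3,-1)$.

**Corollary 2** ([CL, Theorems 1.2 and 1.3]). *If $Lu=0$, then*
$$B_5u=\tfrac83P_5B_0u,\qquad B_4u=8P_3B_1u,\qquad B_3u=3P_1B_2u.\tag{16}$$
*If the bottom of the spectrum of $-\Delta_{g_+}$ exceeds $(n^2-1)/4$, then every $u\in C^\infty(X)$ satisfies*
$$\mathcal Q(u,u)\ge\int_M\bigl(\tfrac83\,B_0u\,P_5B_0u+8\,B_1u\,P_3B_1u+3\,B_2u\,P_1B_2u\bigr),$$
*with equality if and only if $Lu=0$.*

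*Proof.* By (14), $b_i(W_jf)=0$ unless $i\in\{j,5-j\}$. By (9) and parity, $b_j(W_jf)=f$ and $b_{5-j}(W_jf)=G|_M$.

Given $u$, put $w=\sum_{j\le2}W_j(b_ju)$ and $v=u-w$. Then $Lw=0$ by (13), and $w$ satisfies (16). Also $b_0v=b_1v=b_2v=0$, so $v=O(r^3)$.

Each factor in (13) preserves the space of $O(r^3)$ functions, and multiplication by $r^c$ maps this space into $L^2(g_+)$. By the eigenvalue hypothesis, each factor is injective on this space. So $Lu=0$ if and only if $v=0$, which proves (16).

Since $\mathcal Q(v,w)=0$, symmetry gives
$$\mathcal Q(u,u)=\mathcal Q(w,w)+\int_Xv\,Lv.$$
By (16), $\mathcal Q(w,w)$ is the right side of the asserted inequality. Under the stronger spectral hypothesis, (13) and the spectral theorem give $\delta>0$ such that
$$\int_X\varphi\,L\varphi\ge\delta\int_Xr^{-6}\varphi^2$$
for all smooth $\varphi$ with compact support in the interior. Since $v$ lies in the closure of these functions in $W^{3,2}(X)$, the same bound holds for $v$. This gives the inequality and its equality case. ∎

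### 3.3. Boundary curvatures in the critical dimension

For $n=5$, Case and Luo also obtain boundary curvatures with a linear transformation law. Our construction gives such curvatures on any boundary, after a change in the choice of $\rho$.

**Proposition 3.** *Let $n+1=2k$, let $t$ be the distance to $M$, and define $\rho$ near $M$ by*
$$a_0\,\rho^{-2k}=[L,\log t]\,1.$$
*With this $\rho$, the operators (4) are natural and have the order, covariance, symmetry and leading terms stated in Theorem 1. For $1\le j\le m$ they annihilate constants, and there are natural scalars $T_j$ on $M$ with*
$$e^{j\sigma}\hat T_j=T_j+B_j\sigma.$$

*Proof.* By (8) applied to $t$, we have $t^{2k}[L,\log t]1=a_0+O(t)$. So $\rho$ is a defining function with $|d\rho|=1$ on $M$.

Replacing $t$ by another defining function changes $[L,\log t]1$ by a smooth function. Since $\hat L=e^{-2k\sigma}L$, this gives (5), so Steps 2–5 apply. Replacing $t$ by $\rho$ shows that $A1=a_0$ in $\mathcal J$. Hence $B_j1=0$ for $j\ge1$.

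The function
$$\Phi=\tfrac12\rho^{2k}\bigl[[L,\log\rho],\log\rho\bigr]1$$
is smooth, being the coefficient of $z^2$ in (6) applied to $1$. By (5),
$$\hat\Phi=\Phi+[A,\sigma]1=\Phi+(A-a_0)\sigma\quad\text{in }\mathcal J.$$
By (2) and (9), the scalars $T_j=B_j\Phi/(a_j-a_0)$ have the required transformation law. ∎

On a Poincaré–Einstein manifold with $n=5$, the formulas (15) give $B_j1=0$ for $j\ge1$, so $A1=a_0$ in $\mathcal J$. The function $\rho$ of Proposition 3 then equals $r+O(r^7)$, and the two choices give the same operators.

## References

[ACF] L. Andersson, P. T. Chruściel, H. Friedrich, *On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations*, Comm. Math. Phys. 149 (1992).

[BG] T. Branson, A. R. Gover, *Conformally invariant non-local operators*, Pacific J. Math. 201 (2001).

[C1] J. S. Case, *Boundary operators associated to the Paneitz operator*, arXiv:1509.08342.

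[C2] J. S. Case, *Sharp weighted Sobolev trace inequalities and fractional powers of the Laplacian*, arXiv:1901.09843.

[CL] J. S. Case, W. Luo, *Boundary operators associated to the sixth-order GJMS operator*, arXiv:1810.08027.

[CQ] S.-Y. A. Chang, J. Qing, *The zeta functional determinants on manifolds with boundary. I. The formula*, J. Funct. Anal. 147 (1997).

[Ch] P. Cherrier, *Problèmes de Neumann non linéaires sur les variétés riemanniennes*, J. Funct. Anal. 57 (1984).

[E] J. F. Escobar, *Sharp constant in a Sobolev trace inequality*, Indiana Univ. Math. J. 37 (1988).

[FG1] C. Fefferman, C. R. Graham, *Q-curvature and Poincaré metrics*, Math. Res. Lett. 9 (2002).

[FG2] C. Fefferman, C. R. Graham, *The Ambient Metric*, Ann. of Math. Studies 178, Princeton University Press, 2012.

[FLY] J. Flynn, G. Lu, Q. Yang, *Conformally covariant boundary operators and sharp higher order Sobolev trace inequalities on Poincaré–Einstein manifolds*, arXiv:2311.10070.

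[G] A. R. Gover, *Laplacian operators and Q-curvature on conformally Einstein manifolds*, Math. Ann. 336 (2006).

[GP] A. R. Gover, L. J. Peterson, *Conformal boundary operators, T-curvatures, and conformal fractional Laplacians of odd order*, arXiv:1802.08366.

[GW] A. R. Gover, A. Waldron, *Conformal hypersurface geometry via a boundary Loewner–Nirenberg–Yamabe problem*, Comm. Anal. Geom. 29 (2021).

[GJMS] C. R. Graham, R. Jenne, L. J. Mason, G. A. J. Sparling, *Conformally invariant powers of the Laplacian, I: Existence*, J. London Math. Soc. 46 (1992).

[GZ] C. R. Graham, M. Zworski, *Scattering matrix in conformal geometry*, Invent. Math. 152 (2003).

[JØ] A. Juhl, B. Ørsted, *Residue families, singular Yamabe problems and extrinsic conformal Laplacians*, arXiv:2101.09027.

[W] I. Witt, *Green's formulas for cone differential operators*, arXiv:math/0311028.
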